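\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\ot}{\otimes}
\newcommand{\be}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
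\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coh}{Coh}
\renewcommand{\Vec}{\operatorname{Vec}}

\begin{document}

\title{Tensor subcategories of the center of a finite tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tensor subcategories of the Drinfeld center of an arbitrary
finite tensor category $\C$, in any characteristic. They correspond to pairs of
tensor subcategories of $\C$ equipped with an invariant commutativity
constraint. We compute their centralizers, dimensions, intersections and joins,
and decide when the center is prime. In particular, we obtain all Hopf quotients
of the double of any finite-dimensional Hopf algebra, and all tensor
subcategories for twisted doubles of finite group schemes. For semisimple $\C$
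with infinitely many simple objects, the same data classify the centralizers in
the center of the ind-completion.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a finite tensor category and $\Z(\C)$ its center. When
$\C=\Vec_G^\omega$ for a finite group $G$, the center is the representation
category of the twisted quantum double $D^\omega(G)$. In characteristic zero its
fusion subcategories were found by Naidu, Nikshych, and Witherspoon
\cite[Theorem 1.2]{NNW}. They are indexed by pairs of commuting normal subgroups
of $G$ together with a $G$-invariant $\omega$-bicharacter.

This theorem has been extended in two directions. Galindo and Jones \cite{GJ}
classified the fusion subcategories of an equivariantization by a finite group,
a result they report was also found by Levin. Arreola and Gelaki \cite{AG}
treated the untwisted double of a finite group scheme, and remarked that their
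methods extend to the twisted double. Both extensions require a group or a group
scheme. Without one, particular classes of subcategories have been described.
Burciu \cite{Bu} determined the normal Hopf subalgebras of the double of a
semisimple Hopf algebra. Nikshych \cite{Ni} identified the subcategories of
$\Z(\C)$ that come from braidings on a fusion category $\C$. A related result
matches the tensor subcategories of $\C$ itself with the subalgebras of the
canonical algebra in $\Z(\C)$; see \cite[Theorem 4.10]{DMNO} for fusion
categories and Shimizu and Yadav \cite{SY} in general.

The purpose of this paper is to describe all tensor subcategories of $\Z(\C)$
for every finite tensor category $\C$, using data inside $\C$. To our knowledge
the description is new already for fusion categories and for semisimple Hopf
algebras.

\subsection{Main results}

The ground field $k$ is algebraically closed, of any characteristic. We write
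$d$ for the Frobenius--Perron dimension of objects and of categories.

A \emph{commuting triple} $(\K,\L,c)$ consists of tensor subcategories
$\K,\L\subseteq\C$ and natural isomorphisms $c_{X,Y}:X\ot Y\to Y\ot X$, for
$X\in\K$ and $Y\in\L$, satisfying the hexagon axioms. It defines a tensor
subcategory
\[
\S(\K,\L,c)=\{(Z,\sigma)\in\Z(\C)\mid Z\in\K,\ \sigma_Y=c_{Z,Y}
\text{ for all }Y\in\L\}.
\]
The \emph{opposite} triple is $(\L,\K,c^\dagger)$, where
$c^\dagger_{Y,X}=c_{X,Y}^{-1}$. Normality of the subgroups and invariance of the
bicharacter are replaced by a linear condition on morphisms in $\C$, which we
call \emph{invariance} (Definition~\ref{def:inv}).

\begin{theorem}\label{thm1}
For any finite tensor category $\C$, the map $(\K,\L,c)\mapsto\S(\K,\L,c)$ is a
bijection from invariant commuting triples to tensor subcategories of $\Z(\C)$.
The opposite of an invariant triple is invariant, and
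\[
\S(\K,\L,c)'=\S(\L,\K,c^\dagger),\qquad
d(\S(\K,\L,c))=\frac{d(\K)\,d(\C)}{d(\L)}.
\]
\end{theorem}

For nondegenerate subcategories the invariance condition disappears. Note that
$c$ restricts to a braiding on $\K\cap\L$. The next theorem extends
\cite[Theorem 1.3]{NNW}.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] Nondegenerate tensor subcategories of $\Z(\C)$ correspond bijectively
to commuting triples such that $\K\vee\L=\C$ and $\K\cap\L$ is nondegenerate.
For such a triple, $\Z(\K)\cong\S(\K,\L,c)\boxtimes(\K\cap\L)^{\rev}$ as braided
tensor categories.
\item[(ii)] $\Z(\C)$ is prime if and only if every such triple has $\K=\Vec$ or
$\L=\Vec$.
\end{enumerate}
\end{theorem}

For Hopf algebras and for group schemes, invariance amounts to the explicit
identities in Definitions~\ref{def:hopf} and~\ref{def:scheme}.

\begin{theorem}\label{thm3}
\begin{enumerate}
\item[(i)] Let $A$ be a finite-dimensional Hopf algebra. Hopf ideals of its
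double $D(A)$ correspond bijectively to triples $(K,L,B)$, where
$K,L\subseteq A$ are Hopf subalgebras and $B$ is an $A$-invariant commuting
pairing on $K\times L$. The quotient has dimension $\dim K\dim A/\dim L$.
\item[(ii)] Let $\omega$ be a normalized $3$-cocycle on a finite group scheme
$G$. Tensor subcategories of $\Z(\Coh(G,\omega))$ correspond bijectively to
triples $(K,L,B)$, where $K,L$ are commuting normal subgroup schemes and $B$ is
a $G$-invariant $\omega$-bicharacter on $K\times L$.
\end{enumerate}
\end{theorem}

Part (ii) contains the classifications of subcategories in \cite{NNW} (constant
$G$) and \cite{AG} ($\omega=1$). Finally, finiteness can be dropped in the
semisimple case.

\begin{theorem}\label{thm4}
Let $\C$ be a semisimple tensor category with any number of simple objects.
Invariant commuting triples in $\C$ correspond bijectively to full subcategories
$\D\subseteq\Z(\Ind\C)$ with $\D''=\D$.
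\end{theorem}

The condition $\D''=\D$ cannot be omitted (Remark~\ref{rem:Z}). We do not treat
tensor categories that are neither finite nor semisimple.

\subsection{Organization of the paper}
Section 2 collects the facts we use about dimensions and centralizers.
Theorem~\ref{thm1} is proved in Section 3. As in \cite{NNW}, the proof attaches
canonical data to a subcategory and compares dimensions with those of its
centralizer; induction from a relative center takes the place of character
theory. Section 4 describes the lattice of subcategories and proves
Theorem~\ref{thm2}. Theorems~\ref{thm3} and~\ref{thm4} are proved in Sections 5
and 6.

\section{Preliminaries}

We follow the terminology of \cite{EGNO}. Associativity constraints are
suppressed except in Section~\ref{sec:scheme}, and $X$ also denotes $\id_X$.
Until Section 6 all tensor categories are finite.

\subsection{Tensor functors and dimensions}\label{sec:dim}
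A \emph{tensor subcategory} is a full subcategory containing $\be$ and closed
under subquotients, finite direct sums, tensor products and duals. The
\emph{image} of a tensor functor $\Phi:\B\to\A$ is the tensor subcategory of
subquotients of the objects $\Phi(Z)$. We call $\Phi$ \emph{surjective} if its
image is $\A$. Projective objects of the image are injective in it, so they are
direct summands of objects $\Phi(Z)$. Hence every object of the image is both a
quotient and a subobject of objects of this form.

Tensor functors preserve dimensions of objects. If $\Phi$ is surjective and
$\Psi$ is its left or right adjoint, then
\begin{equation}\label{eq:adj}
d(\Psi(X))=\frac{d(\B)}{d(\A)}\,d(X);
\end{equation}
see \cite[Lemma 6.2.4]{EGNO} and \cite[\S2.3]{Sh}. A proper tensor subcategory
has strictly smaller dimension, and a surjective tensor functor between
categories of equal dimension is an equivalence \cite[\S6.3]{EGNO}.

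We need the following variant of \cite[Lemma 4.8]{Sh}.

\begin{lemma}\label{lem:product}
Let $\Phi:\B\to\A$ be a tensor functor with image $\D$ that lifts to a tensor
functor $\B\to\Z(\A)$. For every tensor subcategory $\E\subseteq\A$ we have
$d(\D\vee\E)\,d(\D\cap\E)=d(\D)\,d(\E)$.
\end{lemma}

\begin{proof}
The lift makes $Z\boxtimes X\mapsto\Phi(Z)\ot X$ a surjective tensor functor
$\B\boxtimes\E\to\D\vee\E$. Let $U$ be the value at $\be$ of its right adjoint,
so that $d(U)=d(\B)d(\E)/d(\D\vee\E)$.

Let $Z_i$ and $X_j$ be the simple objects of $\B$ and $\E$, with projective
covers $P_i$ and $Q_j$. Let $\overline Q_j$ be the largest quotient of $Q_j$ in
$\D\cap\E$. It is the projective cover of $X_j$ in $\D\cap\E$ if $X_j$ lies
there, and is zero otherwise. Let $R:\D\to\B$ be right adjoint to $\Phi$. A
morphism $\Phi(P_i)\to Q_j^*$ has image in $\D\cap\E$, so
\[
[U:Z_i\boxtimes X_j]=\dim\Hom(\Phi(P_i),Q_j^*)
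=\dim\Hom(\Phi(P_i),\overline Q_j^{\,*})=[R(\overline Q_j^{\,*}):Z_i].
\]
By \eqref{eq:adj},
$d(U)=\sum_jd(X_j)\,d(R(\overline Q_j^{\,*}))=d(\B)d(\D\cap\E)/d(\D)$.
Comparing the two values of $d(U)$ proves the lemma.
\end{proof}

\subsection{Relative centers and centralizers}\label{sec:centers}
Let $\L\subseteq\C$ be a tensor subcategory. The \emph{relative center}
$\Z(\L;\C)$ consists of objects $V\in\C$ with a half-braiding
$\tau_Y:V\ot Y\to Y\ot V$ defined for $Y\in\L$. It is a finite tensor category
of dimension $d(\L)d(\C)$, and the restriction functor
$\Res_\L:\Z(\C)\to\Z(\L;\C)$ is surjective \cite[Section 4]{Sh}. Let
$F:\Z(\C)\to\C$ be the forgetful functor. We write $\sigma^Z$ for the
half-braiding of $Z\in\Z(\C)$, and usually write $Z$ for $F(Z)$.

The \emph{centralizer} $\D'$ of $\D\subseteq\Z(\C)$ consists of all $W$ with
$\sigma^W_Z\sigma^Z_W=\id$ for every $Z\in\D$. For a tensor subcategory $\D$,
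\begin{equation}\label{eq:double}
\D''=\D,\qquad d(\D)\,d(\D')=d(\C)^2.
\end{equation}
This is due to M\"uger \cite{Mu} for modular categories and to Shimizu
\cite[Section 4]{Sh} in general. The \emph{M\"uger center} $\Z_2(\P)$ of a
braided category $\P$ is the centralizer of $\P$ in itself. We say that $\P$ is
\emph{nondegenerate} if $\Z_2(\P)=\Vec$, and \emph{prime} if moreover its only
nondegenerate tensor subcategories are $\Vec$ and $\P$. The category $\P^{\rev}$
is $\P$ with the reverse braiding.

\section{Tensor subcategories of the center}

\subsection{Invariant triples}\label{sec:inv}
The hexagon axioms for a commuting triple $(\K,\L,c)$ read
\[
c_{X,Y\ot Y'}=(Y\ot c_{X,Y'})(c_{X,Y}\ot Y'),\qquad
c_{X\ot X',Y}=(c_{X,Y}\ot X')(X\ot c_{X',Y}).
\]
Thus $V\mapsto(V,c_{V,-})$ is a tensor functor $\K\to\Z(\L;\C)$. By naturality
of $c$ it is an equivalence onto a tensor subcategory $\K^c$. The category
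$\S(\K,\L,c)$ is the preimage of $\K^c$ under $\Res_\L$, so it is a tensor
subcategory. We identify objects of $\K$ with objects of $\K^c$.

Let $(V,\tau)\in\Z(\L;\C)$ and $W\in\C$. An \emph{$\L$-family} from $V$ to $W$
is a collection of morphisms $f_X:V\ot X\to X\ot W$, natural in $X\in\C$, with
\begin{equation}\label{eq:left}
f_{Y\ot X}=(Y\ot f_X)(\tau_Y\ot X)\qquad(Y\in\L,\ X\in\C).
\end{equation}
Let $W_\K$ be the largest subobject of $W$ that lies in $\K$.

\begin{definition}\label{def:inv}
A commuting triple $(\K,\L,c)$ is \emph{invariant} if every $\L$-family $f$ from
an object of $\K$ to an object $W\in\C$ satisfies:
\begin{enumerate}
\item[(I1)] each $f_X$ factors through $X\ot W_\K$;
\item[(I2)] if $W\in\K$, then $f_{X\ot Y}=(X\ot c_{W,Y})(f_X\ot Y)$ for all
$X\in\C$, $Y\in\L$.
\end{enumerate}
\end{definition}

Condition (I2) says that compatibility with $\L$ on the left implies
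compatibility on the right. For a group this includes the statement that left
and right cosets agree.

We next construct a universal $\L$-family. This is a relative form of the
central monad of \cite{DS,BV}. Natural families $V\ot X\to X\ot W$ correspond to
morphisms to $W$ from the coend $\int^{X\in\C}X^*\ot V\ot X$, which exists in
$\C$ \cite[Section 2]{Sh}. Condition \eqref{eq:left} requires the morphism to
vanish on a certain subobject of the coend. Let $T=T_\L(V)$ be the quotient by
this subobject. It carries an $\L$-family $u$ such that every $\L$-family from
$V$ to $W$ equals $(X\ot g)u_X$ for a unique $g:T\to W$.

For fixed $X'\in\C$, the morphisms $u_{X\ot X'}$ transpose to an $\L$-family
from $V$ to $X'\ot T\ot X'^*$. So there is a unique morphism
$\sigma^T_{X'}:T\ot X'\to X'\ot T$ with
\begin{equation}\label{eq:right}
u_{X\ot X'}=(X\ot\sigma^T_{X'})(u_X\ot X')\qquad\text{for all }X\in\C.
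\end{equation}
By uniqueness $\sigma^T$ is natural, multiplicative and unital, and by rigidity
it is invertible. Hence $T\in\Z(\C)$.

Taking $X=\be$ in \eqref{eq:left} and \eqref{eq:right} shows that
$u_\be:V\to T$ is a morphism in $\Z(\L;\C)$ and that
$u_X=\sigma^T_X(u_\be\ot X)$. Given a morphism $v:V\to\Res_\L Z$, the morphisms
$\sigma^Z_X(v\ot X)$ form an $\L$-family. By \eqref{eq:right} the resulting map
$g:T\to Z$ is a morphism in $\Z(\C)$, and it is the only one with $gu_\be=v$.
Therefore $T_\L$ is left adjoint to $\Res_\L$. Since $\Res_\L$ is surjective,
$u_\be$ is a monomorphism and
\begin{equation}\label{eq:dimT}
d(T_\L(V))=\frac{d(\C)}{d(\L)}\,d(V).
\end{equation}
If $\L\subseteq\N$, then every $\N$-family is an $\L$-family, so $T_\N(\be)$ is
a quotient of $T_\L(\be)$ in $\Z(\C)$. The object $T_\L(\be)$ plays the role of
the subalgebra attached to $\L$ in \cite{DMNO,SY}.

\begin{lemma}\label{lem:inv}
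A commuting triple is invariant if and only if $T_\L(V)\in\S(\K,\L,c)$ for all
$V\in\K$.
\end{lemma}

\begin{proof}
Put $T=T_\L(V)$. If the triple is invariant, then (I1) applied to $u$ shows that
the projection $T\to T/T_\K$ is zero, so $T\in\K$. Then (I2) and the uniqueness
in \eqref{eq:right} give $\sigma^T_Y=c_{T,Y}$ for $Y\in\L$.

Conversely, let $T\in\S(\K,\L,c)$ and $f_X=(X\ot g)u_X$. The image of $g$ lies
in $\K$, which gives (I1). Condition (I2) follows from \eqref{eq:right} and the
naturality of $c$ with respect to $g$.
\end{proof}

\begin{lemma}\label{lem:ineq}
Every commuting triple satisfies
$d(\S(\K,\L,c))\le d(\K)d(\C)/d(\L)$. Equality holds if and only if the triple
is invariant, and in that case $\K$ is the image of $\S(\K,\L,c)$ under $F$.
\end{lemma}

\begin{proof}
Write $\S=\S(\K,\L,c)$, and let $\K_0\subseteq\K$ be its image under $F$. Then
$\Res_\L$ restricts to a surjective tensor functor $\S\to\K_0^c$. The left
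adjoint of this functor sends $V$ to the largest quotient $\overline T(V)$ of
$T_\L(V)$ that lies in $\S$. By \eqref{eq:adj} and \eqref{eq:dimT}, for
$V\in\K_0$,
\[
\frac{d(\S)}{d(\K_0)}\,d(V)=d(\overline T(V))\le d(T_\L(V))
=\frac{d(\C)}{d(\L)}\,d(V).
\]
This gives the inequality. Equality holds exactly when $\K_0=\K$ and
$T_\L(V)\in\S$ for all $V\in\K$. The second condition implies the first, because
$V$ embeds in $T_\L(V)$. Now apply Lemma~\ref{lem:inv}.
\end{proof}

\subsection{The triple attached to a tensor subcategory}
Let $\D\subseteq\Z(\C)$ be a tensor subcategory. Let $\K_\D$ and $\L_\D$ be the
images under $F$ of $\D$ and $\D'$. Let $\widetilde\L_\D$ be the full
subcategory of those $Y\in\C$ for which
\begin{equation}\label{eq:natural}
(Y\ot v)\,\sigma^{Z_1}_Y=\sigma^{Z_2}_Y\,(v\ot Y)
\qquad\text{for all }Z_1,Z_2\in\D,\ v\in\Hom_\C(Z_1,Z_2).
\end{equation}

\begin{lemma}\label{lem:descent}
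$\widetilde\L_\D$ is a tensor subcategory containing $\L_\D$. There is a unique
commuting triple $(\K_\D,\widetilde\L_\D,c)$ with $c_{Z,Y}=\sigma^Z_Y$ for all
$Z\in\D$.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:natural} are natural transformations between exact
functors of $Y$, so the equation passes to direct sums and subquotients. It
passes to tensor products by multiplicativity. It passes to duals because the
half-braidings with the duals of $Y$, or their inverses, are transposes of
$\sigma_Y^{\pm1}$. For $W\in\D'$ we have $\sigma^Z_W=(\sigma^W_Z)^{-1}$, which
is natural for all morphisms of $\C$ in the variable $Z$. Hence
$\L_\D\subseteq\widetilde\L_\D$.

For $X\in\K_\D$ choose an epimorphism $p:Z_1\to X$ and a monomorphism
$i:X\to Z_2$ in $\C$, with $Z_1,Z_2\in\D$. By \eqref{eq:natural} for $v=ip$,
there is a unique isomorphism $c_{X,Y}$ with
\[
c_{X,Y}(p\ot Y)=(Y\ot p)\sigma^{Z_1}_Y,\qquad
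(Y\ot i)c_{X,Y}=\sigma^{Z_2}_Y(i\ot Y).
\]
Let $w:X\to X'$ be a morphism, and let $p',i'$ be the choices made for $X'$.
Equation \eqref{eq:natural} for $v=i'wp$ gives
\[
(Y\ot i')\,c_{X',Y}(w\ot Y)\,(p\ot Y)=(Y\ot i')\,(Y\ot w)c_{X,Y}\,(p\ot Y).
\]
So $c$ is natural in $X$, and taking $w=\id$ shows that it does not depend on
the choices. Naturality in $Y$, the hexagon axioms and uniqueness all follow by
passing to quotients from objects of $\D$.
\end{proof}

Let $c_\D$ be the restriction of $c$ to $\K_\D\times\L_\D$.

\begin{proposition}\label{prop:canonical}
We have $\D=\S(\K_\D,\L_\D,c_\D)$ and $\widetilde\L_\D=\L_\D$. The triple
$(\K_\D,\L_\D,c_\D)$ is invariant, and the triple attached to $\D'$ is its
opposite.
\end{proposition}

\begin{proof}
Let $W\in\D'$. The isomorphisms $c_{X,W}$ and $(\sigma^W_X)^{-1}$ are natural in
$X\in\K_\D$ and agree on objects of $\D$. Hence
\begin{equation}\label{eq:opp}
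c_{X,W}=(\sigma^W_X)^{-1}\qquad(X\in\K_\D,\ W\in\D').
\end{equation}
It follows that $\S(\K_\D,\L_\D,c_\D)$ centralizes $\D'$. Therefore
\[
\D\subseteq\S(\K_\D,\widetilde\L_\D,c)\subseteq\S(\K_\D,\L_\D,c_\D)
\subseteq\D''=\D.
\]
We have $\K_{\D'}=\L_\D$ and $\L_{\D'}=\K_\D$, and \eqref{eq:opp} gives
$c_{\D'}=c_\D^\dagger$. Lemma~\ref{lem:ineq}, applied to $\D$ and to $\D'$,
yields
\[
d(\D)\le\frac{d(\K_\D)d(\C)}{d(\widetilde\L_\D)}
\le\frac{d(\K_\D)d(\C)}{d(\L_\D)},\qquad
d(\D')\le\frac{d(\L_\D)d(\C)}{d(\K_\D)}.
\]
Since $d(\D)d(\D')=d(\C)^2$, all three inequalities are equalities. So
$\widetilde\L_\D=\L_\D$, and the triple is invariant by Lemma~\ref{lem:ineq}.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{prop:canonical}, every tensor subcategory comes from an
invariant triple. Conversely, let $(\K,\L,c)$ be invariant and put
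$\D=\S(\K,\L,c)$. By Lemma~\ref{lem:ineq}, $\K_\D=\K$ and
\[
\frac{d(\K)d(\C)}{d(\L)}=d(\D)=\frac{d(\K)d(\C)}{d(\L_\D)}.
\]
Naturality of $c$ gives $\L\subseteq\widetilde\L_\D=\L_\D$, so $\L=\L_\D$. Then
$c=c_\D$, since the two are natural and agree on objects of $\D$. Thus the
triple is recovered from $\D$. The assertions about centralizers and dimensions
are contained in Proposition~\ref{prop:canonical} and Lemma~\ref{lem:ineq}.
\end{proof}

\section{The lattice and the nondegenerate subcategories}

\subsection{The lattice}
Let $(\K_i,\L_i,c_i)$, $i=1,2$, be invariant triples, and put
$\D_i=\S(\K_i,\L_i,c_i)$.

\begin{proposition}\label{prop:incl}
$\D_1\subseteq\D_2$ if and only if $\K_1\subseteq\K_2$, $\L_2\subseteq\L_1$, and
$c_1=c_2$ on $\K_1\times\L_2$.
\end{proposition}

\begin{proof}
The conditions are clearly sufficient. If $\D_1\subseteq\D_2$, then
$\D_2'\subseteq\D_1'$, and taking images under $F$ gives the two inclusions. For
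$Y\in\L_2$, the isomorphisms $(c_1)_{X,Y}$ and $(c_2)_{X,Y}$ agree for
$X\in\D_1$, and so for all $X\in\K_1$.
\end{proof}

In particular, an invariant triple gives a symmetric subcategory exactly when
$\K\subseteq\L$ and $c$ is symmetric on $\K$. This subcategory equals its
centralizer exactly when in addition $\K=\L$. Now put
\begin{align*}
\K_0&=\{X\in\K_1\cap\K_2\mid (c_1)_{X,Y}=(c_2)_{X,Y}
\text{ for all }Y\in\L_1\cap\L_2\},\\
\L_0&=\{Y\in\L_1\cap\L_2\mid (c_1)_{X,Y}=(c_2)_{X,Y}
\text{ for all }X\in\K_1\cap\K_2\}.
\end{align*}

\begin{proposition}\label{prop:meet}
The triples attached to $\D_1\cap\D_2$ and to $\D_1\vee\D_2$ are
\[
(\K_0,\ \L_1\vee\L_2,\ c_\cap)\qquad\text{and}\qquad
(\K_1\vee\K_2,\ \L_0,\ c_\vee).
\]
Here $c_\cap$ is the unique constraint that agrees with $c_i$ on
$\K_0\times\L_i$, and $c_\vee$ is the unique one that agrees with $c_i$ on
$\K_i\times\L_0$, for $i=1,2$.
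\end{proposition}

\begin{proof}
The second statement follows from the first by taking centralizers. Put
$\D=\D_1\cap\D_2$, $\J=\D_1\vee\D_2$ and $\N=\L_1\cap\L_2$. By
\eqref{eq:double}, $\D'=\D_1'\vee\D_2'$, so $\L_\D=\L_1\vee\L_2$. By
Proposition~\ref{prop:incl}, $\K_\D\subseteq\K_0$ and $c_\D$ agrees with $c_i$
on $\K_\D\times\L_i$. These restrictions determine $c_\D$. It remains to prove
that $d(\K_\D)=d(\K_0)$.

The image of $\D_i$ under $\Res_\N$ is the copy of $\K_i$ in $\Z(\N;\C)$ defined
by $c_i$. The two copies intersect in a copy of $\K_0$, and their join $\M$ is
the image of $\J$. The functor $\Res_\N$ lifts to the center of $\Z(\N;\C)$.
Indeed, for $(V,\tau)\in\Z(\N;\C)$, naturality of $\sigma^Z$ with respect to
$\tau$ says that $\sigma^Z_V$ is a morphism in $\Z(\N;\C)$. By
Lemma~\ref{lem:product}, $d(\M)=d(\K_1)d(\K_2)/d(\K_0)$.

Since $\L_\J\subseteq\N$, the object $T_\N(\be)$ is a quotient of
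$T_{\L_\J}(\be)$, which lies in $\J$ by Lemma~\ref{lem:inv}. So the left adjoint
of $\J\to\M$ sends $\be$ to $T_\N(\be)$. By \eqref{eq:adj} and \eqref{eq:dimT},
$d(\J)=d(\M)d(\C)/d(\N)$. We now apply Lemma~\ref{lem:product} to the inclusion
$\D_1\to\Z(\C)$ and to $F:\D_1'\to\C$, and obtain
\[
d(\D)=\frac{d(\D_1)d(\D_2)}{d(\J)}
=\frac{d(\K_0)d(\C)d(\N)}{d(\L_1)d(\L_2)}
=\frac{d(\K_0)d(\C)}{d(\L_1\vee\L_2)}.
\]
The dimension formula of Theorem~\ref{thm1} gives $d(\K_\D)=d(\K_0)$.
\end{proof}

\begin{corollary}\label{cor:center}
If $(\K,\L,c)$ is invariant, then the triple attached to $\Z_2(\S(\K,\L,c))$ has
$\Z_2(\K\cap\L)$ and $\K\vee\L$ as its first two entries.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:meet} to the triple and its opposite.
\end{proof}

\subsection{Nondegenerate subcategories}

\begin{lemma}\label{lem:auto}
Every commuting triple with $\K\vee\L=\C$ is invariant.
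\end{lemma}

\begin{proof}
Since $\K$ and $\L$ commute, every object of $\C$ is a subquotient of a direct
sum of objects $Y'\ot X$ with $Y'\in\L$, $X\in\K$. Let $f$ be an $\L$-family
from $V\in\K$ to $W$. The class of objects $X$ for which (I1) holds is closed
under direct sums and subquotients, by naturality and exactness. It is closed
under $X\mapsto Y'\ot X$ by \eqref{eq:left}. The same is true for (I2). So we
may assume $X\in\K$.

The transpose $X^*\ot V\ot X\to W$ of $f_X$ then has image in $\K$, which gives
(I1). If $W\in\K$ and $Y\in\L$, we compute
\begin{align*}
(c_{X,Y}\ot W)f_{X\ot Y}&=f_{Y\ot X}(V\ot c_{X,Y})
=(Y\ot f_X)\,c_{V\ot X,Y}\\
&=c_{X\ot W,Y}(f_X\ot Y)=(c_{X,Y}\ot W)(X\ot c_{W,Y})(f_X\ot Y).
\end{align*}
The steps use, in order, naturality of $f$, equation \eqref{eq:left} with a
hexagon axiom, naturality of $c$, and the hexagon axiom again. Cancelling
$c_{X,Y}\ot W$ gives (I2).
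\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The subcategories $\Vec$ and $\Z(\C)$ have $(\K,\L)=(\Vec,\C)$ and $(\C,\Vec)$.
By Corollary~\ref{cor:center}, an invariant triple gives a nondegenerate
subcategory if and only if $\K\vee\L=\C$ and $\Z_2(\K\cap\L)=\Vec$. With
Lemma~\ref{lem:auto} this proves the bijection in (i). Part (ii) follows, since
$c$ is unique when $\K$ or $\L$ is $\Vec$.

For such a triple put $\S=\S(\K,\L,c)$ and $\P=\K\cap\L$. Restricting
half-braidings gives a braided functor $\S\to\Z(\K)$. Let $Z\in\S$, and let
$U\subseteq Z$ be a subobject in $\C$ that is preserved by $\sigma^Z_X$ for all
$X\in\K$. It is also preserved by $\sigma^Z_Y=c_{Z,Y}$ for $Y\in\L$, and hence
by $\sigma^Z_X$ for all $X\in\C$. So $U$ is a subobject in $\S$. Applying this
to graphs of morphisms shows that the functor is full. Thus it identifies $\S$
with a tensor subcategory of $\Z(\K)$.

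The functor $Y\mapsto(Y,c^\dagger_{Y,-})$ identifies $\P^{\rev}$ with a tensor
subcategory of $\Z(\K)$ that centralizes $\S$. The two intersect in $\Vec$,
because $\P$ is nondegenerate. Lemma~\ref{lem:product} for $F:\S\to\C$ gives
$d(\C)d(\P)=d(\K)d(\L)$, so $d(\S)d(\P)=d(\K)^2$. By the same lemma, $\S$ and
$\P^{\rev}$ generate $\Z(\K)$. The braided functor
$\S\boxtimes\P^{\rev}\to\Z(\K)$ is therefore surjective, and it is an
equivalence because the dimensions agree.
\end{proof}

The last step is M\"uger's factorization argument \cite{Mu}; see \cite{LW} for
nonsemisimple modular categories.

\section{Doubles of Hopf algebras and twisted doubles of group schemes}

\subsection{The double of a Hopf algebra}
Let $A$ be a finite-dimensional Hopf algebra with antipode $S$. We use Sweedler
notation without summation signs.

\begin{definition}\label{def:hopf}
Let $K,L\subseteq A$ be Hopf subalgebras. A \emph{commuting pairing} is a
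bilinear form $B:K\times L\to k$ with $B(x,1)=\varepsilon(x)$,
$B(1,y)=\varepsilon(y)$, and
\begin{gather*}
B(xx',y)=B(x,y_1)B(x',y_2),\qquad B(x,yy')=B(x_1,y')B(x_2,y),\\
B(x_1,y_1)\,x_2y_2=y_1x_1\,B(x_2,y_2)
\end{gather*}
for $x,x'\in K$ and $y,y'\in L$. It makes $K$ a right $L$-module by
$x\cdot y=x_1B(x_2,y)$. We call $B$ \emph{$A$-invariant} if, for all $x\in K$,
$y\in L$, $a\in A$,
\begin{gather}
(x_1\ot_La_2)\ot S(a_1)x_2a_3\ \in\ (K\ot_LA)\ot K,\label{eq:H1}\\
x\ot_Lay=B\big(S(a_1)x_2a_3,\,y\big)\;x_1\ot_La_2.\label{eq:H2}
\end{gather}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm3}(i)]
Let $\C$ be the category of finite-dimensional right $A$-comodules. Its tensor
subcategories are the comodule categories of Hopf subalgebras. Its center is the
category of $D(A)$-modules, realized as Yetter--Drinfeld modules with
half-braiding $z\ot x\mapsto x_0\ot z\cdot x_1$. Tensor subcategories of the
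center correspond to Hopf ideals of $D(A)$, and the dimension of the subcategory
is that of the quotient algebra.

Let $\K,\L$ correspond to $K,L$. A linear map $X\ot Y\to Y\ot X$ natural in
$X\in\K$ and $Y\in\L$ has the form $x\ot y\mapsto y_0\ot x_0\,B(x_1,y_1)$ for a
unique bilinear form $B$. Colinearity is the last identity in the definition of
a commuting pairing. The other identities express the hexagon axioms and
unitality, and they imply invertibility. So commuting triples correspond to
commuting pairings.

Let $V\in\K$. A linear map $V\ot X\to X\ot W$ natural in $X\in\C$ has the form
$v\ot x\mapsto x_0\ot\varphi(v\ot x_1)$ for a unique linear map
$\varphi:V\ot A\to W$. It is colinear if and only if $\varphi$ is colinear for
the coaction
\[
v\ot a\mapsto (v_0\ot a_2)\ot S(a_1)v_1a_3.
\]
Condition \eqref{eq:left} says that
$\varphi(v\ot ya)=\varphi(v_0B(v_1,y)\ot a)$ for $y\in L$. By the last identity
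for $B$, the coaction descends to $V\ot_LA$. Hence $T_\L(V)=V\ot_LA$, and by
\eqref{eq:right} the action of $A$ on it is right multiplication.

Every $V\in\K$ is a quotient of a direct sum of copies of the regular comodule
$K$, and $T_\L$ is right exact. By Lemma~\ref{lem:inv}, the triple is invariant
if and only if $K\ot_LA\in\S(\K,\L,c)$. This is the content of \eqref{eq:H1} and
\eqref{eq:H2}. Now apply Theorem~\ref{thm1}.
\end{proof}

\subsection{The twisted double of a finite group scheme}\label{sec:scheme}
Let $G$ be a finite group scheme and $\omega\in\O(G^3)^\times$ a normalized
$3$-cocycle. The category $\Coh(G,\omega)$ consists of finite-dimensional
$\O(G)$-modules, with tensor product given by the comultiplication and with
associativity constraint given by the action of $\omega$ \cite{Ge}. We write
identities of regular functions using points with values in arbitrary
commutative $k$-algebras. Put $a^g=g^{-1}ag$ and, as in \cite{NNW},
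\[
\beta_a(x,y)=\frac{\omega(a,x,y)\,\omega(x,y,a^{xy})}{\omega(x,a^x,y)}.
\]

\begin{definition}\label{def:scheme}
Let $K,L$ be commuting closed subgroup schemes of $G$. A function
$B\in\O(K\times L)^\times$ is an \emph{$\omega$-bicharacter} if
\[
B(a,ll')=\beta_a(l,l')^{-1}B(a,l)B(a,l'),\qquad
B(aa',l)=\beta_l(a,a')B(a,l)B(a',l).
\]
If $K$ and $L$ are normal, we call $B$ \emph{$G$-invariant} if
\begin{equation}\label{eq:Ginv}
\beta_a(glg^{-1},g)\,B(a^g,l)=\beta_a(g,l)\,B(a,glg^{-1})
\qquad(a\in K,\ l\in L,\ g\in G).
\end{equation}
\end{definition}

For constant $G$ this agrees with \cite[Definition 5.4]{NNW}. Indeed, the
identity $\beta_a(x,y)\beta_a(xy,z)=\beta_a(x,yz)\beta_{a^x}(y,z)$ at
$(x,y,z)=(glg^{-1},g,g^{-1})$ gives
$\beta_a(glg^{-1},g)\beta_a(gl,g^{-1})=\beta_a(g,g^{-1})$.

\begin{proof}[Proof of Theorem~\ref{thm3}(ii)]
The tensor subcategories of $\Coh(G,\omega)$ are the categories $\Coh(K,\omega)$
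for closed subgroup schemes $K$. Let $\K,\L$ correspond to $K,L$. A linear
isomorphism $X\ot Y\to Y\ot X$ natural in $X\in\K$ and $Y\in\L$ is the action of
a unique $B\in\O(K\times L)^\times$ followed by the flip. It is $\O(G)$-linear
if and only if $K$ and $L$ commute. The hexagon axioms, with the associativity
constraints restored, are the two identities defining an $\omega$-bicharacter.
By Theorem~\ref{thm1}, it remains to show that the triple is invariant if and
only if $K,L$ are normal and \eqref{eq:Ginv} holds.

A natural family of morphisms $V\ot X\to X\ot W$ is the same as a regular
function $g\mapsto f(g)\in\Hom_k(V,W)$ such that
\begin{equation}\label{eq:support}
\psi\,f(g)=f(g)\,\psi(a^g)\qquad(\psi\in\O(G)).
\end{equation}
Here a function of $a$ written to the right of $f(g)$ acts on $V$ through its
$\O(G)$-module structure. For $V\in\K$, conditions \eqref{eq:left} and (I2)
become
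\begin{align}
f(lg)\,\beta_a(l,g)&=f(g)\,B(a,l),\label{eq:L}\\
f(gl)\,\beta_a(g,l)&=f(g)\,B(a^g,l).\label{eq:R}
\end{align}

Suppose that $K,L$ are normal and \eqref{eq:Ginv} holds. If $\psi$ vanishes on
$K$, then \eqref{eq:support} gives $\psi f(g)=0$, which is (I1). Replacing $l$
by $glg^{-1}$ in \eqref{eq:L} gives
\begin{equation}\label{eq:L2}
f(gl)\,\beta_a(glg^{-1},g)=f(g)\,B(a,glg^{-1}).
\end{equation}
Together with \eqref{eq:Ginv} this yields \eqref{eq:R}.

Conversely, suppose that the triple is invariant. By Lemma~\ref{lem:ineq} there
is $Z\in\S(\K,\L,c)$ having $\O(K)$ as a quotient in $\Coh(G,\omega)$. So $Z$ is
a faithful $\O(K)$-module. Its half-braiding is an $\L$-family $f$ from $Z$ to
$Z$ with $f(g)$ invertible. If $\psi$ vanishes on $K$, then \eqref{eq:support}
shows that $\psi(a^g)$ vanishes on $K\times G$. Hence $K$ is normal. The
opposite triple is invariant, so $L$ is normal as well. Now $f$ satisfies both
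\eqref{eq:R} and \eqref{eq:L2}. Comparing them, and using that $f(g)$ is
invertible and $Z$ is faithful, gives \eqref{eq:Ginv}.
\end{proof}

\section{Semisimple categories with infinitely many simple objects}

Let $\C$ be a semisimple tensor category, not necessarily finite. The objects of
$\Ind\C$ are arbitrary direct sums of simple objects, and we extend all natural
transformations to such sums. For a commuting triple, $\S(\K,\L,c)$ now denotes
the subcategory of $\Z(\Ind\C)$ of objects $Z\in\Ind\K$ with
$\sigma^Z_Y=c_{Z,Y}$ for $Y\in\L$. In Definition~\ref{def:inv} we allow
$W\in\Ind\C$, and read $\Ind\K$ for $\K$ in the conditions on $W$. Coends exist
in $\Ind\C$, so the construction of $T_\L(V)$, equation \eqref{eq:right} and
Lemma~\ref{lem:inv} are unchanged. The next two lemmas replace the dimension
arguments.

\begin{lemma}\label{lem:zero}
\begin{enumerate}
\item[(i)] Every $V\in\Z(\L;\C)$ is a direct summand of $T_\L(V)$ in $\Ind\C$.
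\item[(ii)] If $Y\in\C$ and the universal $\L$-family from $\be$ satisfies
$u_Y=Y\ot u_\be$, then $Y\in\L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $e_X:V\ot X\to X\ot V$ to be the half-braiding of $V$ on the summand
$V\ot X_\L$, and zero on its canonical complement. For $Y\in\L$ we have
$(Y\ot X)_\L=Y\ot X_\L$, so $e$ is an $\L$-family. The corresponding morphism
$g:T_\L(V)\to V$ satisfies $gu_\be=e_\be=\id$, which proves (i). For $V=\be$,
the hypothesis of (ii) gives $e_Y=\id_Y$. Since $e_Y$ is the projection onto
$Y_\L$, we get $Y\in\L$.
\end{proof}

Let $\E$ be a class of objects of $\Z(\Ind\C)$, and let $\L\subseteq\C$ be the
tensor subcategory generated by their simple summands. Call
$(V,\tau)\in\Z(\L;\Ind\C)$ \emph{$\E$-trivial} if $\tau_W=(\sigma^W_V)^{-1}$ for
all $W\in\E$.

\begin{lemma}\label{lem:centralizer}
There is an invariant triple $(\K,\L,c)$ such that $\K^c$ is the category of
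$\E$-trivial objects of finite length, and $\E'=\S(\K,\L,c)$.
\end{lemma}

\begin{proof}
Any morphism of $\Ind\C$ between $\E$-trivial objects commutes with $\tau_W$ for
$W\in\E$, by naturality of $\sigma^W$. It therefore commutes with $\tau_Y$ for
the summands $Y$ of $W$. As in Lemma~\ref{lem:descent}, it then commutes with
$\tau_Y$ for all $Y\in\L$. This applies in particular to projections onto
summands, so every $\E$-trivial object is a direct sum of $\E$-trivial objects
of finite length.

The $\E$-trivial objects of finite length are closed under tensor products and
duals, since $\tau_W$ and $(\sigma^W_V)^{-1}$ are both natural and
multiplicative in $(V,\tau)$. By the first paragraph, the forgetful functor
identifies them with a tensor subcategory $\K\subseteq\C$. This defines
$(\K,\L,c)$. An object $Z$ lies in $\E'$ exactly when $\Res_\L Z$ is
$\E$-trivial, so $\E'=\S(\K,\L,c)$.

By Lemma~\ref{lem:inv}, invariance will follow if $T=T_\L(V)$ centralizes every
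$W\in\E$, for all $V\in\K$. Using \eqref{eq:right}, naturality of $u$,
\eqref{eq:left}, and naturality of $\sigma^W$, we find
\begin{align*}
(X\ot\sigma^W_T\sigma^T_W)(u_X\ot W)(V\ot\sigma^W_X)
&=(X\ot\sigma^W_T)\,u_{X\ot W}\,(V\ot\sigma^W_X)\\
&=\sigma^W_{X\ot T}\,u_{W\ot X}\\
&=\sigma^W_{X\ot T}\,(W\ot u_X)(c_{V,W}\ot X)\\
&=(u_X\ot W)(V\ot\sigma^W_X)(\sigma^W_Vc_{V,W}\ot X).
\end{align*}
The last factor is the identity. The transposes $X^*\ot V\ot X\to T$ of the
$u_X$ are jointly epimorphic, so $\sigma^W_T\sigma^T_W=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By Lemma~\ref{lem:centralizer}, every $\D$ with $\D''=\D$ comes from an
invariant triple. Conversely, let $(\K,\L,c)$ be invariant and put
$\D=\S(\K,\L,c)$. By Lemmas~\ref{lem:inv} and~\ref{lem:zero}(i), $\K$ consists
of the finite length summands of objects of $\D$. Lemma~\ref{lem:centralizer} for
$\E=\D$ gives an invariant triple $(\widetilde\L,\K,\tilde c)$ with
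$\D'=\S(\widetilde\L,\K,\tilde c)$. For $Y\in\L$ the object
$(Y,c^\dagger_{Y,-})$ is $\D$-trivial, so $\L\subseteq\widetilde\L$ and
$\tilde c$ extends $c^\dagger$.

Let $Y\in\widetilde\L$ and $T=T_\L(\be)$. Since $T\in\D$, we have
$\sigma^T_Y=\tilde c_{Y,T}^{-1}$. Naturality of $\tilde c$ with respect to
$u_\be:\be\to T$ gives
\[
u_Y=\sigma^T_Y(u_\be\ot Y)=Y\ot u_\be,
\]
so $Y\in\L$ by Lemma~\ref{lem:zero}(ii). Thus the opposite triple is invariant
and $\D'=\S(\L,\K,c^\dagger)$. Applying this to the opposite triple gives
$\D''=\D$. Finally, $\K$ and $\L$ are recovered from the summands of objects of
$\D$ and $\D'$, and $c$ from the half-braidings of objects of $\D$.
\end{proof}

\begin{remark}\label{rem:Z}
Let $\C=\Vec_{\mathbb Z}$, and suppose $q\in k^\times$ is not a root of unity.
Consider the central objects concentrated in degree $0$ on which the generator
of $\mathbb Z$ acts diagonalizably, with eigenvalues powers of $q$. They form a
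subcategory closed under subquotients, direct sums, tensor products, and duals
of finite-dimensional objects. An invariant triple for it would have $\K=\Vec$.
But such a triple gives all representations of a quotient group of $\mathbb Z$.
So for infinite $\C$ not every tensor subcategory of the center comes from an
invariant triple.
\end{remark}

\end{document}
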